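\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\dbar}{\bar\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\H}{\mathbb H}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\HP}{\H\P}
\newcommand{\CP}{\C\P}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Classification of Willmore spheres in $\HP^n$]
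{The classification of Willmore spheres in quaternionic projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC--class: 53C42, 53C43, 30Fxx}

\begin{abstract}
We classify the critical points of the Willmore energy among all
holomorphic curves $S^2\to\HP^n$, Frenet or not. A curve is critical if
and only if its linear system contains a subsystem with equality in the
Pl\"ucker estimate. This gives a bijective Weierstrass representation by
rational curves, and the exact list of energies of full Willmore
spheres: $0$ and $4\pi m$ for the integers $m\ge n+1$.

The classification extends to tori of non--zero degree, and to surfaces
of higher genus below an explicit energy bound.
\end{abstract}

\maketitle

\section{Introduction}

Quaternionic holomorphic geometry \cite{coimbra}, \cite{FLPP} treats
conformal surfaces in $S^4=\HP^1$ as the first case of a theory of
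holomorphic curves in $\HP^n$. Such a curve is described by a linear
system of a quaternionic holomorphic line bundle. Its Willmore energy
depends only on the bundle, and every linear system of the bundle bounds
this energy from below through the Pl\"ucker estimate.

For $n=1$ the immersed spheres which are critical for the energy were
determined by Bryant \cite{bryant}, Ejiri \cite{ejiri} and Montiel
\cite{montiel}. We refer to \cite{MR} for branched spheres and to
\cite{MPW} for spheres in $S^n$. The theorem for $\HP^n$ is due to
Leschke \cite[Thm.~7.5]{Les}. It concerns Frenet curves, for which the
canonical complex structure is smooth across the Weierstrass points. It
states that a Willmore sphere of this kind has energy in $4\pi\N$ and
that, apart from minimal surfaces in $\R^4$, some projection of the
curve or of its dual is a twistor projection.

Three questions remain. First, Leschke and Pedit \cite[Sec.~3]{LP} point
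out that the natural variational problem is posed on all holomorphic
curves, and that its solutions need not be Frenet. Second, a projection
does not determine the curve, so that one still lacks a parametrization
of all Willmore spheres. For $n=1$, Bohle and Peters
\cite[Thm.~7.4]{BP}, \cite{peters} recover every immersed Willmore
sphere from a twistor curve in a space of possibly larger dimension.
Third, one would like to know which multiples of $4\pi$ occur.

We answer these questions for all $n$. Call a linear system
\emph{extremal} if it has equality in the Pl\"ucker estimate. We show
that a holomorphic curve $f:S^2\to\HP^n$ is Willmore if and only if its
linear system contains an extremal one. Each Willmore sphere is then
obtained, in exactly one way, from a rational curve in $\CP^{2n+1}$ and
linear algebra data, by differentiation and algebraic operations. The
only conditions on the position of the rational curve in its span are
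open and generically satisfied. The energies of full Willmore spheres in
$\HP^n$ are precisely
\[
0,\quad 4\pi(n+1),\quad 4\pi(n+2),\quad 4\pi(n+3),\ \dots
\]
These results are Theorems \ref{t:main} and \ref{t:spheres}.

The characterization, the representation and the quantization of the
energy also hold for constrained Willmore tori of non--zero degree in
$\HP^n$. For immersions into $S^4$ such tori were classified in
\cite{LPP} and \cite{bohle}, see also \cite{LPseq}. The Clifford torus
shows that degree zero has to be excluded. In genus $g\ge2$ and degree
$d$ the same results hold as soon as
\[
(g-1)\,W(f)<\pi\big((d+1-g)^2-(g-1)^2\big).
\]
We do not claim that this last bound is optimal. In every genus,
criticality refers to all variations, including those supported near
Weierstrass points. Curves which solve the Euler--Lagrange equation only
off these points are not treated.

Our proof makes no use of B\"acklund sequences. The Lagrange multiplier
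of the variational problem defines an integral operator on holomorphic
sections, which generalizes the passage from a minimal surface to its
conjugate. On a finite dimensional invariant space, a comparison of
vanishing orders forces this operator to be a complex structure. Its
eigenspace is an osculating space of a complex holomorphic curve.

Several ingredients have precedents. For $n=1$, Lagrange multipliers are
studied in \cite{BPP} and \cite{OS}. Integration of the closed form $*A$
underlies the B\"acklund transformation of \cite{coimbra} and the
envelopes of \cite{LP}. The Pl\"ucker estimate with monodromy was applied
to Willmore tori in \cite{LPP}. A link between Willmore spheres and
equality in that estimate is anticipated in the introduction of
\cite{FLPP}, and enlargements of the linear system of a Willmore curve
appear in \cite[Prop.~3.9]{Les}.

\section{Holomorphic curves and linear systems}

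The facts in this section are taken from \cite[Secs.~2--4]{FLPP}. Let
$M$ be a compact connected Riemann surface of genus $g$, with universal
cover $\tilde M$ and deck group $\Pi$. The operator $*$ precomposes
$1$--forms with the complex structure of $M$. Quaternions act on vector
spaces from the right, and right multiplication by $i$ makes these
spaces complex. We write $\langle B\rangle=\frac14\tr_\R B$ and
$\N=\{0,1,2,\dots\}$.

Let $E$ be a quaternionic line bundle with complex structure $J$. Its
degree is that of the complex line bundle
$\hat E=\{\psi\mid J\psi=\psi i\}$. We put
$\omega''=\frac12(\omega+J{*}\omega)$ for $E$--valued $1$--forms, and
$B_-=\frac12(B+JBJ)$ for endomorphisms. A \emph{holomorphic structure}
is an operator $D:\Gamma(E)\to\Gamma(\bar KE)$ with
$D(\psi\lambda)=(D\psi)\lambda+(\psi\,d\lambda)''$. It splits as
$D=\dbar+Q$, where $\dbar$ commutes with $J$ and the Hopf field
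$Q\in\Gamma(\bar K\End_-E)$ satisfies $*Q=-JQ=QJ$. Hence
\begin{equation}\label{e:DJ}
D(J\psi)=JD\psi+2{*}Q\psi .
\end{equation}
The \emph{Willmore energy} $W(E)=2\int_M\langle Q\wedge *Q\rangle$ is a
positive definite quadratic form in $Q$.

Choose a coordinate $z$ and a local frame $\sigma$ of $\hat E$ with
$\dbar\sigma=0$. Write $Q\sigma=\sigma jq\,dz$ and
$\psi=\sigma\psi_1+\sigma j\psi_2$ with complex functions
$q,\psi_1,\psi_2$. Then $D\psi=0$ becomes
\begin{equation}\label{e:dirac}
\partial_{\bar z}\psi_1=\bar q\psi_2,\qquad \partial_z\psi_2=-q\psi_1 .
\end{equation}
A non--zero solution has a finite vanishing order $k$ at $z=0$, and
\begin{equation}\label{e:leading}
(\psi_1,\psi_2)=(az^k,b\bar z^k)+O(|z|^{k+1}),\qquad (a,b)\ne(0,0).
\end{equation}

A \emph{linear system} is a finite dimensional subspace $H$ of
$H^0(E)=\ker D$. We also use linear systems of the pullback $\tilde E$
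to $\tilde M$. The evaluation map $e_p\psi=\psi(p)$ is denoted by $e$
for every linear system. For an $H$--valued function $s$ we have
\begin{equation}\label{e:De}
D(es)=(e\,ds)''.
\end{equation}

Let $\dim H=N\ge1$, and let $F^k_p\subset H$ consist of the sections of
order at least $k$ at $p$. Off the discrete set of \emph{Weierstrass
points},
\[
H=F^0\supset F^1=\ker e\supset\dots\supset F^{N-1}\supset F^N=0
\]
is a full flag of smooth subbundles. The action of $J$ on leading terms
gives a complex structure $J$ on each $F^k/F^{k+1}$. For
$1\le k\le N-1$, derivatives of sections of $F^k$ take values in
$F^{k-1}$, and the induced map satisfies
\begin{equation}\label{e:flag}
\delta:F^k/F^{k+1}\to T^*M\otimes F^{k-1}/F^k,\qquad
*\delta=J\delta=\delta J,\qquad \delta_p\ne0 .
\end{equation}
The line bundle $F^{N-1}$ is the \emph{dual curve} of $H$. Its
\emph{twistor lift} is the complex line bundle
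$h=\{\psi\in F^{N-1}\mid J\psi=\psi i\}$.

A \emph{holomorphic curve} $f:M\to\HP^n$ is a line subbundle $L$ of the
trivial bundle $\H^{n+1}$ with a smooth complex structure $J$, such that
its derivative satisfies $*\delta=\delta J$. We assume that $n\ge1$ and
that $f$ is \emph{full}, that is, not contained in a hyperplane. By the
Kodaira correspondence, projective classes of such curves correspond to
base point free linear systems $H\subset H^0(E)$ of dimension $n+1$.
Here $E=L^{-1}$, and $f(p)$ is the annihilator of the hyperplane
$\ker e_p\subset H$. The energy and the degree of $f$ are $W(f)=W(E)$
and $d=\deg E$.

Finally, let $U$ be a quaternionic vector space. A $U$--valued
\emph{holomorphic form} is a form $\varphi\in\Omega^1(\Hom(E,U))$ with
\begin{equation}\label{e:form}
*\varphi=\varphi J,\qquad d(\varphi\psi)=-\varphi\wedge D\psi
\quad\text{for all }\psi\in\Gamma(E).
\end{equation}
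The first condition gives $\varphi\wedge\omega=\varphi\wedge\omega''$,
and makes the second one tensorial in $\psi$. The $\H$--valued
holomorphic forms are the holomorphic sections of the paired line bundle
$KE^{-1}$. Its complex structure is $\alpha\mapsto\alpha J$, its degree
is $2g-2-d$, and its energy is $W(E)$. On this bundle we let $\H$ act
from the left; quaternionic conjugation converts this into the usual
convention. By Serre duality, $\omega\in\Gamma(\bar K\Hom(U,E))$ lies in
the image of $D$ if and only if
$\int_M\langle\varphi\wedge\omega\rangle=0$ for all $U$--valued
holomorphic forms $\varphi$.

If $U=H$ is a linear system and $*\varphi=\varphi J$, then
\begin{equation}\label{e:minus}
(e\varphi\psi)''=(e\varphi)_-\psi,\qquad
(e\varphi)_-\in\Gamma(\bar K\End_-E).
\end{equation}

\section{Willmore curves and their multipliers}

We adopt the definition proposed in \cite[Sec.~3]{LP}, and derive an
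Euler--Lagrange equation which is meaningful at Weierstrass points.

\begin{definition}
A \emph{variation} of a holomorphic curve $f$ consists of a smooth
family of conformal structures on $M$ and a smooth family $(f_t,J_t)$ of
curves which are holomorphic for them, starting at the given data. The
curve is \emph{Willmore} if $\frac d{dt}\big|_{t=0}W(f_t)=0$ for all
variations. It is \emph{constrained Willmore} if this holds for all
variations which fix the conformal structure.
\end{definition}

Fullness is no restriction here. If $f$ lies in a projective subspace,
then linear projection onto this subspace preserves the energy of all
nearby curves.

\begin{definition}
A \emph{multiplier} of a linear system $H\subset H^0(E)$ is an
$H$--valued holomorphic form $\varphi$ with
\[
(e\varphi)_-=2{*}Q .
\]
The system is \emph{non--degenerate} if $\varphi=0$ is the only
$H$--valued holomorphic form with $(e\varphi)_-=0$.
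\end{definition}

\begin{example}\label{ex:frenet}
Let $f$ be a Frenet curve, and let $S^f$ be the complex structure on
$H=(\H^{n+1})^*$ dual to its canonical complex structure. By
\cite[Sec.~2 and Lemma 3.3]{Les} we have $eS^f=Je$ and
$dS^f=2({*}Q^\dagger-{*}A^\dagger)$, where
\[
eA^\dagger=0,\qquad Q^\dagger|_{\ker e}=0,\qquad eQ^\dagger=Qe,\qquad
*Q^\dagger=Q^\dagger S^f .
\]
Thus $2{*}Q^\dagger=\varphi e$ with $*\varphi=\varphi J$ and
$e\varphi=2{*}Q$. The Willmore curves of \cite{Les} have a harmonic
canonical complex structure, which means $d{*}Q^\dagger=0$. For these
curves $\varphi$ is a multiplier.
\end{example}

\begin{prop}\label{p:lagrange}
If $f$ is constrained Willmore and its linear system $H$ is
non--degenerate, then $H$ has a unique multiplier.
\end{prop}

\begin{proof}
Let $\mathcal P$ be the finite dimensional real vector space of
$H$--valued holomorphic forms. Define
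$\Lambda:\Gamma(\bar K\End_-E)\to\mathcal P^*$ by
\[
\Lambda(B)\varphi=\int_M\langle\varphi\wedge Be\rangle
=\int_M\langle(e\varphi)_-\wedge B\rangle .
\]
The pairing $\int_M\langle\,\cdot\wedge\cdot\,\rangle$ on Hopf fields is
non--degenerate. Hence $\Lambda$ is onto by our assumption on $H$.
Choose a space $\mathcal Y$ of smooth Hopf fields which $\Lambda$ maps
isomorphically onto $\mathcal P^*$. Choose also a closed complement
$\mathcal X$ of $\ker D$ in the $C^{1,1/2}$ sections of $\Hom(H,E)$. By
Serre duality, $(Y,\chi)\mapsto Ye+D\chi$ is an isomorphism from
$\mathcal Y\oplus\mathcal X$ onto the $C^{0,1/2}$ sections of
$\bar K\Hom(H,E)$.

Let $B\in\ker\Lambda$. For small $t$ the implicit function theorem gives
$(Y_t,\chi_t)\in\mathcal Y\oplus\mathcal X$, vanishing at $t=0$, with
\[
(D+tB+Y_t)(e+\chi_t)=0 .
\]
Differentiating at $t=0$ and pairing with $\mathcal P$ gives
$\Lambda(\dot Y)=0$, so $\dot Y=0$. By elliptic regularity $e+\chi_t$ is
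smooth in all variables. For small $t$ it embeds $H$ as a base point
free linear system of $(E,D+tB+Y_t)$. We obtain a variation of $f$ with
fixed conformal structure, and therefore
\[
0=\dot W=4\int_M\langle B\wedge *Q\rangle .
\]
So the functional $B\mapsto\int_M\langle 2{*}Q\wedge B\rangle$ vanishes
on $\ker\Lambda$. It is thus of the form $B\mapsto\Lambda(B)\varphi$
with $\varphi\in\mathcal P$, and $\varphi$ is a multiplier. Uniqueness
is immediate from non--degeneracy.
\end{proof}

\section{Equality in the Pl\"ucker estimate}

In this section we show that extremal linear systems produce Willmore
curves. We need two results from the literature.

\begin{theorem}[{\cite[Thm.~4.7]{FLPP}, \cite[Appendix]{BLPP}}]
\label{t:pluecker}
Let $E$ be a quaternionic holomorphic line bundle of degree $d$ over
$M$, and let $H\subset H^0(\tilde E)$ be a $\Pi$--invariant linear
system of dimension $k$. Then
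\[
W(E)\ge4\pi\Big(k\big((k-1)(1-g)-d\big)+\ord H\Big),
\]
where $\ord H\ge0$ counts the Weierstrass points in $M$ with
multiplicity.
\end{theorem}

We call $H\subset H^0(E)$ \emph{extremal} if equality holds. Base points
are allowed. The zero system is extremal exactly when $Q=0$.

\begin{theorem}[{\cite[Thm.~3.5]{BP}}]\label{t:BP}
A linear system $0\ne H\subset H^0(E)$ is extremal if and only if the
twistor lift of its dual curve is complex holomorphic. In this case the
lift extends holomorphically across the Weierstrass points.
\end{theorem}

Let $h$ be a complex holomorphic curve which spans a vector space $Z$.
For $k\le\dim_\C Z$ we denote by $P_k$ its \emph{osculating bundle} of
rank $k$. This is the holomorphic subbundle generically spanned by
$h,h',\dots,h^{(k-1)}$.

\begin{definition}
Let $H\ne0$ be a linear system on $M$ or on $\tilde M$. A \emph{twistor
structure} on $H$ is a smooth $\End(H)$--valued function $S$ such that
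\begin{equation}\label{e:twistor}
S^2=-1,\qquad eS=Je,\qquad dS=\varphi e
\end{equation}
for a smooth form $\varphi\in\Omega^1(\Hom(E,H))$ with
$*\varphi=\varphi J$. The subspace $C\subset H$ spanned by the values of
$\varphi$ is the \emph{core} of $S$.
\end{definition}

\begin{lemma}\label{l:stable}
Let $R$ be a smooth map from a connected surface to $\End(U)$ with
$R^2=-1$, and let $C\subset U$ be spanned by the values of $dR$. Then
every $R_p$ preserves $C$, and the induced map on $U/C$ is independent
of $p$.
\end{lemma}

\begin{proof}
By integration, $R_p-R_x$ takes values in $C$. Since $R\,dR=-dR\,R$, the
form $R_p\,dR_x=-dR_x\,R_x+(R_p-R_x)\,dR_x$ takes values in $C$ as well.
\end{proof}

\begin{lemma}\label{l:twistor}
Let $S$ be a twistor structure on $H$ with core $C$. Put $N=\dim H$ and
$c=\dim C$.
\begin{enumerate}
\item The form $\varphi$ is holomorphic, $S\varphi=-\varphi J$ and
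$e\varphi=2{*}Q$. For $\psi\in H$,
\begin{equation}\label{e:Sformula}
(S_p\psi)(x)=J\psi(x)-e_x\int_p^x\varphi\psi .
\end{equation}
\item The twistor lift $h$ of the dual curve extends to a holomorphic
curve on the whole surface, and $P_N=\{\psi\mid S\psi=\psi i\}$. Off the
Weierstrass points $P_{N-k}=P_N\cap F^k$.
\item The complex span $Z$ of $h$ satisfies $Z\cap Zj=C$ and
$\dim_\C Z=N+c$. For a quaternionic subspace $H'$ with
$C\subset H'\subset H$, the conditions $H'+S_pH'=H$ and $H'+Z=H$ are
equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\psi\in H$ the form $\varphi\psi=d(S\psi)$ is closed. These
sections span $E$ on a dense set, so $\varphi$ is holomorphic. From
$S\,dS=-dS\,S$ we get $S\varphi=-\varphi J$. Hence $e\varphi$
anticommutes with $J$. Applying $D$ to $J\psi=e(S\psi)$ and using
\eqref{e:DJ}, \eqref{e:De} and \eqref{e:minus} gives
$2{*}Q=(e\varphi)_-=e\varphi$. Formula \eqref{e:Sformula} follows from
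$S_p=S_x-(S_x-S_p)$.

(2) Let $P=\{\psi\mid S\psi=\psi i\}$, so that $H=P\oplus Pj$. Let $\pi$
be the projection onto $Pj$. For $s\in\Gamma(P)$ we have
\begin{equation}\label{e:dS}
(dS)s=ds\,i-S\,ds=2\pi(ds)\,i .
\end{equation}
The left hand side equals $\varphi es$ and has type $(1,0)$. Thus $P$ is
a holomorphic subbundle. By \eqref{e:dirac}, the map $e:P\to\hat E$ is
holomorphic.

By \eqref{e:Sformula}, $S$ preserves the flag $F^k$ and induces $J$ on
its quotients. Off the Weierstrass points, $P\cap F^k$ therefore has
rank $N-k$, and $P\cap F^{N-1}=h$. The bundle $P\cap F^1$ is the kernel
of $e|_P$. Let $1\le k\le N-1$. By \eqref{e:dS} and \eqref{e:flag}, the
sections of $P\cap F^k$ and their derivatives span $P\cap F^{k-1}$, and
the derivative of $P\cap F^k$ has kernel $P\cap F^{k+1}$.

The derivative of a holomorphic subbundle is a holomorphic bundle map.
The generic kernel of such a map extends to a holomorphic subbundle. By
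induction all $P\cap F^k$ extend holomorphically, and they are the
osculating bundles of $h$.

(3) For $s\in\Gamma(P)$ the form $\pi(ds)$ takes values in
$Z\cap Pj\subset Z\cap Zj$, since $P\subset Z$. So $C\subset Z\cap Zj$
by \eqref{e:dS}. By Lemma \ref{l:stable}, $S$ induces a constant complex
structure on $H/C$, with $i$--eigenspace $(P+C)/C$. The space $P+C$ is
thus constant. It contains $h$ and lies in $Z$, so it equals $Z$. This
gives $Z\cap Zj=C$ and $\dim_\C Z=2c+(N-c)$.

Finally, $(H'+S_pH')/C$ is the sum of the projections of $H'/C$ to the
two summands of $H/C=Z/C\oplus Zj/C$. These projections are exchanged by
$j$, and the second is onto if and only if $H'+Z=H$.
\end{proof}

The next statement is proved in \cite[Prop.~3.12]{BP} for base point
free systems of dimension two, with a remark on higher dimensions. For
us it is essential to allow base points, and to know that $\varphi$ is
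smooth there.

\begin{prop}\label{p:extremal}
A linear system $0\ne H\subset H^0(E)$ is extremal if and only if it has
a twistor structure.
\end{prop}

\begin{proof}
A system with a twistor structure is extremal by Lemma
\ref{l:twistor}(2) and Theorem \ref{t:BP}.

Conversely, let $H$ be extremal of dimension $N$, and let $h$ be the
holomorphic twistor lift. Induction with \eqref{e:flag} shows that, off
the Weierstrass points, $P_k$ lies in $F^{N-k}$ and projects onto the
$i$--eigenline of $F^{N-k}/F^{N-k+1}$ for $k\le N$. In particular
$P=P_N$ is defined, and $e(P)\subset\hat E$ everywhere by continuity.

In the notation of \eqref{e:dirac}, consider the complex linear
functionals
\[
\ell_k(p)\psi=\partial_{\bar z}^k\psi_2(p),\qquad k\ge0,
\]
on $H$. Let $s$ be a local holomorphic section of $P$. Then
$\ell_0s=0$, and differentiation by $\bar z$ gives $\ell_ks=0$ for all
$k$. On the other hand, a section $\psi\ne0$ as in \eqref{e:leading} has
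$\ell_k\psi=k!\,b$ and $\ell_k(\psi j)=k!\,\bar a$ at $z=0$. Hence the
common kernel of the $\ell_k(p)$ contains no quaternionic line, and has
complex dimension at most $N$. It follows that, at every point,
\[
P=\bigcap_k\ker\ell_k,\qquad H=P\oplus Pj .
\]
Let $S$ act as $i$ on $P$ and as $-i$ on $Pj$. Then $S$ is smooth and
quaternionic linear, $S^2=-1$ and $eS=Je$.

It remains to factor $dS$. Write $es=\sigma u$. By \eqref{e:dirac} the
function $u$ is holomorphic, and $\partial_z(\ell_0s)=0$ reads
$\ell_0s'=qu$. Since $s'$ is holomorphic, we obtain
\[
\ell_ks'=(\partial_{\bar z}^kq)\,u\qquad\text{for all }k .
\]
Near a given point choose $N$ indices $k$ for which the $\ell_k$ form a
frame of the annihilator of $P$. Let $\xi$ be the smooth section of $Pj$
with $\ell_k\xi=\partial_{\bar z}^kq$ for these indices. It does not
depend on $s$, and $s'\equiv\xi u$ modulo $P$. By \eqref{e:dS} we get
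$dS=\varphi e$, where $\varphi\sigma=2\xi i\,dz$. This form is smooth
and satisfies $*\varphi=\varphi J$. It is determined by $dS$ off the
base points, so it is globally defined.
\end{proof}

\begin{theorem}\label{t:sufficient}
If the linear system of a holomorphic curve $f:M\to\HP^n$ contains an
extremal system, then $f$ is Willmore.
\end{theorem}

\begin{proof}
If the extremal system is zero, then $W(f)=0$ is a minimum. Otherwise
let $S$ be its twistor structure, and restrict all evaluation maps to
this system.

Given a variation, identify the bundles $(E_t,J_t)$ with $(E,J)$. Extend
$\dbar_t$, smoothly in $t$, to a connection $\hat\nabla_t$ commuting
with $J$, and put $\nabla_t=\hat\nabla_t+Q_t$. Then
$\nabla_te_t+J{*_t}\nabla_te_t=0$. Differentiation at $t=0$ gives
\[
(\dot\nabla e)''+D\dot e+\tfrac12J\,\dot{*}\,\nabla e=0 .
\]
We apply $\int_M\langle\varphi\wedge\cdot\,\rangle$ to the three terms.
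The first gives $2\int_M\langle *Q\wedge\dot Q\rangle$, since
$e\varphi=2{*}Q$ anticommutes with $J$. The second gives zero, since
$\varphi$ is holomorphic.

For the third, differentiate $eS=Je$. We have $\nabla J=2{*}Q$ and
$e\,dS=2{*}Qe$, so $(\nabla e)S=J\nabla e$. Together with
$S\varphi=-\varphi J$ this shows that $\varphi_XJ\nabla_Ye$
anticommutes with $S$ for all tangent vectors $X,Y$. Its trace therefore
vanishes, and the third term gives zero.

Hence $\int_M\langle *Q\wedge\dot Q\rangle=0$. From
$W(f_t)=-2\int_M\langle Q_t\wedge JQ_t\rangle$ we conclude that
$\dot W=4\int_M\langle\dot Q\wedge *Q\rangle=0$.
\end{proof}

\section{Conjugation of holomorphic sections}

For the converse of Theorem \ref{t:sufficient} we take
\eqref{e:Sformula} as a definition. Multipliers and non--degeneracy can
be treated together. Let $0\ne H\subset H^0(E)$ and $\eps\in\{0,1\}$,
and let $\varphi$ be an $H$--valued holomorphic form with
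\begin{equation}\label{e:eps}
(e\varphi)_-=2\eps\,{*}Q .
\end{equation}
For $p\in\tilde M$, $\psi\in H^0(\tilde E)$ and
$\alpha\in H^0(K\tilde E^{-1})$ put
\begin{equation}\label{e:R}
R_p\psi=\eps J\psi-e\int_p\varphi\psi,\qquad
R'_p\alpha=\eps\,\alpha J+\Big(\int_p\alpha e\Big)\varphi .
\end{equation}
Here $\int_p$ denotes the primitive on $\tilde M$ which vanishes at $p$.
The forms $\varphi\psi$ and $\alpha e$ are closed by \eqref{e:form}, and
take values in $H$ and $\Hom(H,\H)$ respectively.

Define $\U_0=0$ and
\[
\U_{m+1}=\{\psi\in H^0(\tilde E)\mid
\gamma^*\psi-\psi\in\U_m\text{ for all }\gamma\in\Pi\}.
\]
Thus $\U_1=H^0(E)$. The increasing union $\U(E)=\bigcup_m\U_m$ is the
space of sections with unipotent monodromy. On the sphere it is just
$H^0(E)$.

\begin{lemma}\label{l:R}
The sections $R_p\psi$ and $R'_p\alpha$ are holomorphic. The operators
$R_p$ and $R'_p$ preserve $\U(E)$ and $\U(KE^{-1})$ respectively.
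Moreover,
\begin{equation}\label{e:dR}
R_x\psi-R_p\psi=\int_p^x\varphi\psi,\qquad
R'_x\alpha-R'_p\alpha=-\Big(\int_p^x\alpha e\Big)\varphi .
\end{equation}
\end{lemma}

\begin{proof}
Equations \eqref{e:DJ}, \eqref{e:De} and \eqref{e:minus} give
$DR_p\psi=2\eps{*}Q\psi-(e\varphi)_-\psi=0$. For $w=\int_p\alpha e$ and
any smooth section $\chi$ of $\tilde E$ we have
\begin{align*}
d(\alpha J\chi)&=-\alpha J\wedge D\chi-2\alpha\wedge *Q\chi,\\
d(w\varphi\chi)&=-w\varphi\wedge D\chi+\alpha\wedge(e\varphi)_-\chi .
\end{align*}
So $R'_p\alpha$ is holomorphic by \eqref{e:eps}. The identities
\eqref{e:dR} follow from the definition.

Their right hand sides are sections over $M$. Since
$\gamma^*R_p=R_{\gamma^{-1}p}\gamma^*$, we get
\[
\gamma^*R_p\psi-R_p\psi\equiv R_p(\gamma^*\psi-\psi)\quad
\text{modulo }\U_1 .
\]
By induction $R_p\U_m\subset\U_{m+1}$. The same argument applies to
$R'_p$.
\end{proof}

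\begin{lemma}\label{l:rigid}
Suppose that $\U(E)$ is finite dimensional. Then, on $\U(E)$, we have
$R_p=0$ if $\eps=0$, and $R_p^2=-1$ if $\eps=1$. The same holds for
$R'_p$ on $\U(KE^{-1})$ if this space is finite dimensional.
\end{lemma}

\begin{proof}
Let $N=\dim\U(E)$, and let $F^k$ be the flag of this linear system. By
\eqref{e:R} and \eqref{e:dR}, the smooth map
$R:\tilde M\to\End\U(E)$ has two properties:
\begin{enumerate}
\item[(a)] if $\psi\in F^k_p$, then $R_p\psi-\eps J\psi$ vanishes to
order at least $k+1$ at $p$;
\item[(b)] $dR$ vanishes on $F^1$.
\end{enumerate}
Put $T=R$ if $\eps=0$, and $T=R^2+1$ if $\eps=1$. By (a), $R$ preserves
the flag and $TF^k\subset F^{k+1}$. With (b) we see that $dT$ vanishes
on $F^1$.

Off the Weierstrass points $F^N=0$, so $T$ vanishes on $F^{N-1}$.
Suppose that $T$ vanishes on $F^k$ for some $1\le k\le N-1$. For
$s\in\Gamma(F^k)$ we get $T\,ds=-(dT)s=0$. By \eqref{e:flag}, $T$ then
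vanishes on $F^{k-1}$. So $T=0$ on a dense set, and hence everywhere.

The operator $R'$ has the properties (a) and (b) with respect to
$KE^{-1}$, and nothing else was used.
\end{proof}

To obtain finite dimensionality we assume that
\begin{equation}\label{e:bound}
W(E)<4\pi k\big(|d+1-g|+k(1-g)\big)\quad\text{for some integer }k\ge1.
\end{equation}

\begin{rem}\label{r:bound}
Condition \eqref{e:bound} always holds if $g=0$, and if $g=1$ and
$d\ne0$. For $g\ge2$ it holds whenever
$(g-1)W(E)<\pi((d+1-g)^2-(g-1)^2)$. To see this, take for $k$ an integer
nearest to $|d+1-g|/(2g-2)$.
\end{rem}

\begin{lemma}\label{l:finite}
If \eqref{e:bound} holds, then $\U(E)$ or $\U(KE^{-1})$ is finite
dimensional.
\end{lemma}

\begin{proof}
Passing from $E$ to $KE^{-1}$ preserves the energy and changes the sign
of $d+1-g$. So we may assume $d+1-g\le0$. Every subspace between $\U_m$
and $\U_{m+1}$ is $\Pi$--invariant. If $\dim\U(E)\ge k$, there is
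therefore an invariant linear system of dimension exactly $k$. Theorem
\ref{t:pluecker} then contradicts \eqref{e:bound}.
\end{proof}

\begin{theorem}\label{t:necessary}
Assume \eqref{e:bound}, and let $0\ne H\subset H^0(E)$. Then $H$ is
non--degenerate. If $H$ has a multiplier, then the values of the
multiplier span an extremal subsystem of $H$.
\end{theorem}

\begin{proof}
If the zero form is a multiplier, then $Q=0$ and the zero system is
extremal. So let $\varphi\ne0$ satisfy \eqref{e:eps}. Let $C$ be the
span of its values, and replace $H$ by $C$. We show that $\eps=1$, and
construct $S:\tilde M\to\End(C)$ satisfying \eqref{e:twistor}.

Suppose first that $\U(E)$ is finite dimensional. By \eqref{e:dR} we
have $dR=\varphi e\ne0$. Lemma \ref{l:rigid} gives $\eps=1$ and
$R^2=-1$. By Lemma \ref{l:stable}, $R$ preserves $C$, and $S=R|_C$
satisfies \eqref{e:twistor}.

Suppose next that $\U(KE^{-1})$ is finite dimensional. The map
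$w\mapsto w\varphi$ embeds $\Hom(C,\H)$ as a subspace $C'$ of
$H^0(KE^{-1})$. For $0\ne\alpha\in\U(KE^{-1})$, the values of $\alpha e$
span $\Hom(C,\H)$, because $\alpha\psi\equiv0$ forces $\psi=0$. By
\eqref{e:dR}, the values of $dR'$ therefore span $C'\ne0$. Lemmas
\ref{l:rigid} and \ref{l:stable} give $\eps=1$, $(R')^2=-1$ and
$R'_pC'=C'$. Define $S_p\in\End(C)$ by
\[
R'_p(w\varphi)=-(wS_p)\varphi\qquad\text{for all }w\in\Hom(C,\H).
\]
Then $S^2=-1$, and \eqref{e:dR} gives $dS=\varphi e$. Evaluating the
defining equation at $p$ gives $S\varphi=-\varphi J$. Hence
$\varphi eS=dS\,S=-S\,dS=\varphi Je$. The zeros of $\varphi$ are
isolated, so $eS=Je$.

In both cases $S$ is a twistor structure over $\tilde M$. Formula
\eqref{e:Sformula} shows that, for $\psi\in C$ and $\gamma\in\Pi$, the
sections $S_p\psi$ and $S_{\gamma p}\psi$ over $M$ agree near the image
of $p$. They are thus equal, and $S$ descends to $M$. By Proposition
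\ref{p:extremal}, $C$ is extremal.
\end{proof}

\begin{example}\label{ex:minimal}
Let $C=\psi_0\H$ be extremal of dimension one. Off the zeros of $\psi_0$
write $J\psi_0=\psi_0\nu$, so that $\varphi\psi_0=\psi_0\,d\nu$. A
section $\psi_0y$ is holomorphic if and only if $*dy=\nu\,dy$. In this
case $R_p(\psi_0y)=\psi_0y^*$ with
\[
y^*=\nu y-\int_pd\nu\,y,\qquad dy^*=*dy .
\]
So $y$ is a branched minimal surface in $\R^4$, or constant, and $y^*$
is its conjugate.
\end{example}

\section{The Weierstrass representation}

An extremal subsystem of $H$ describes only a projection of the curve.
By adjoining conjugates we now place $H$ inside a system with a twistor
structure. This larger system determines the whole curve. The genus is
arbitrary in this section.

\begin{definition}\label{d:data}
\emph{Weierstrass data} for $\HP^n$ consist of quaternionic vector
spaces $H\subset\hat H$ of dimensions $n+1$ and $N$, a representation
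$\rho:\Pi\to\GL(\hat H)$ which fixes $H$ pointwise, and a
$\rho$--equivariant holomorphic curve $h:\tilde M\to\P_\C(\hat H)$. We
require that the complex span $Z$ of $h$ has dimension at least $N$, and
that
\begin{enumerate}
\item[(W1)] $P_N\oplus P_Nj=\hat H$ at every point;
\item[(W2)] $H\not\subset P_{N-1}\oplus P_{N-1}j$ at every point;
\item[(W3)] $Z\cap Zj\subset H$ and $H+Z=\hat H$.
\end{enumerate}
The \emph{associated map} $f:M\to\P(H^*)\cong\HP^n$ sends $p$ to the
annihilator of the hyperplane $H\cap(P_{N-1}\oplus P_{N-1}j)_p$ of $H$.
\end{definition}

By equivariance, $P_N$ descends to a complex vector bundle over $M$.

\begin{theorem}\label{t:weierstrass}
The map associated with Weierstrass data is a full holomorphic curve.
Its linear system $H$ contains the extremal system $Z\cap Zj$, and
\begin{equation}\label{e:energy}
W(f)=-4\pi\deg P_N .
\end{equation}
Conversely, every full holomorphic curve whose linear system contains an
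extremal system is associated with Weierstrass data.
\end{theorem}

\begin{proof}
Given the data, put $Y_k=P_k\oplus P_kj$ for $k\le N$. Let $e$ be the
projection onto the line bundle $\tilde E=\hat H/Y_{N-1}$. Let $S$ act
as $i$ on $P_N$ and as $-i$ on $P_Nj$, and let $J$ be the induced
complex structure on $\tilde E$.

For $s\in\Gamma(P_{N-1})$ the form $ds$ takes values in $P_N$, and its
$(0,1)$--part takes values in $P_{N-1}$. Thus $(e\,ds)''=0$, and
\eqref{e:De} defines a holomorphic structure on $\tilde E$. By
\eqref{e:dS}, $dS$ vanishes on $Y_{N-1}$, so $dS=\varphi e$. Since $P_N$
is holomorphic, \eqref{e:dS} also gives $*\varphi=\varphi J$.

For $1\le k\le N-1$ the derivative of $Y_k$ has generic kernel
$Y_{k-1}$. A constant vector lying in $Y_{N-1}$ at all points therefore
lies in $Y_{N-2}$, and so on down to $Y_0=0$. Hence $\hat H$ is a linear
system of $\tilde E$, with twistor structure $S$. The same description
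of the kernels shows that generically $F^k=Y_{N-k}$. So $h$ is the
twistor lift of the dual curve of $\hat H$.

By equivariance $\tilde E$ descends to a bundle $E$ over $M$, and
$H\subset H^0(E)$. By (W2) this system is base point free, and its curve
is $f$. By Lemma \ref{l:twistor}(3) the core of $S$ is $C=Z\cap Zj$,
which lies in $H$. Since $\rho$ fixes $C$, both $\varphi$ and $S|_C$
descend to $M$. If $C\ne0$, it is extremal by Proposition
\ref{p:extremal}. If $C=0$, then $2{*}Q=e\varphi=0$, and $C$ is again
extremal.

To compute the energy, view $S$ as a complex structure on the flat
bundle over $M$ defined by $\rho$. Its Hopf fields are given by the type
decomposition $dS=2({*}Q_S-{*}A_S)$. The degree formula
\cite[(3.4)]{Les}, which uses only flatness, reads
\[
2\pi\deg P_N=\int_M\langle A_S\wedge *A_S\rangle
-\langle Q_S\wedge *Q_S\rangle .
\]
We have $*dS=-S\,dS$, so $A_S=0$ and $2{*}Q_S=\varphi e$. Since
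$e\varphi=2{*}Q$, cyclicity of the trace gives
$\langle Q_S\wedge *Q_S\rangle=\langle Q\wedge *Q\rangle$. This proves
\eqref{e:energy}.

For the converse, let $H_0\subset H$ be extremal, with twistor structure
$S$ and form $\varphi$. If $H_0=0$ we take $\varphi=0$. Define $R_p$ by
\eqref{e:R} with $\eps=1$. For $\psi\in H^0(\tilde E)$ the function
$u=\int_p\varphi\psi$ takes values in $H_0$, and
\[
\varphi R_p\psi=\varphi J\psi-\varphi eu=-S\,du-(dS)u=-d(Su).
\]
Therefore
\[
R_p^2\psi=J(J\psi-eu)+eSu=-\psi .
\]
By \eqref{e:dR} the space $\hat H=H+R_pH$ does not depend on $p$. It is
thus $\Pi$--invariant and stable under all $R_p$, and $R$ is a twistor
structure on it with core in $H_0$. Let $\rho$ be the action of $\Pi$,
and let $h$ be the twistor lift of the dual curve of $\hat H$. Lemma
\ref{l:twistor} gives (W1) and (W3). It also gives
$P_{N-1}\oplus P_{N-1}j\subset\ker e$. As $H$ is base point free, this
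inclusion is an equality, (W2) holds, and the associated map is the
given curve.
\end{proof}

\section{Willmore spheres and tori in $\HP^n$}

We first combine the previous sections, and then specialize to genus
zero.

\begin{theorem}\label{t:main}
Let $f:M\to\HP^n$ be a full holomorphic curve with linear system $H$.
Assume that $M$ is a sphere, or that $M$ is a torus and $f$ has
non--zero degree, or more generally that \eqref{e:bound} holds. Then the
following are equivalent:
\begin{enumerate}
\item $f$ is Willmore.
\item $f$ is constrained Willmore.
\item $H$ has a multiplier.
\item $H$ contains an extremal system.
\item $f$ is associated with Weierstrass data.
\end{enumerate}
In this case the data are unique up to isomorphism, and
$W(f)\in4\pi\N$.
\end{theorem}

\begin{proof}
Condition \eqref{e:bound} holds in all cases by Remark \ref{r:bound}. So
$H$ is non--degenerate by Theorem \ref{t:necessary}. Clearly (1) implies
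(2). Proposition \ref{p:lagrange} gives $(2)\Rightarrow(3)$, Theorem
\ref{t:necessary} gives $(3)\Rightarrow(4)$, and Theorem
\ref{t:sufficient} gives $(4)\Rightarrow(1)$. The equivalence of (4) and
(5), and the quantization, follow from Theorem \ref{t:weierstrass}.

By the proof of that theorem, any data for $f$ realize $\hat H$ as a
subspace of $H^0(\tilde E)$ with a twistor structure $S$. Its form
$\varphi$ is a multiplier of $H$, and is therefore determined by $f$. By
(W3) and Lemma \ref{l:twistor}(3) we have $\hat H=H+S_pH$, and this
space is determined by \eqref{e:Sformula}. Finally, $\rho$ is the action
of the deck group, and $h$ is the twistor lift of the dual curve of
$\hat H$.
\end{proof}

We call $(N,c)$ the \emph{type} of $f$, where $N=\dim\hat H$ and $c$ is
the quaternionic dimension of the core $C=Z\cap Zj$. Since
$\hat H=H+S_pH$ and $C\subset H\cap S_pH$, we have
\begin{equation}\label{e:type}
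0\le c\le n+1\le N\le 2n+2-c .
\end{equation}
In particular $\dim_\C Z=N+c\le2n+2$, so that $h$ is a curve in
$\CP^{2n+1}$. By uniqueness of the multiplier, $c=0$ if and only if
$W(f)=0$.

\begin{rem}
By Example \ref{ex:frenet}, the Willmore spheres of \cite{Les} satisfy
(3). For $n=1$ the values $c=0,1,2$ give twistor projections, Euclidean
minimal surfaces (Example \ref{ex:minimal}) and duals of twistor
projections. The Clifford torus has degree zero and energy $2\pi^2$, so
the hypothesis on tori cannot be dropped.
\end{rem}

On the sphere $\rho$ is trivial and $h$ is rational, which makes the
representation explicit. Choose a basis of $\hat H$ whose first $n+1$
vectors span $H$, and a polynomial lift $h(z)\in\H^N$. By (W1) the
quaternionic matrix $(h,h',\dots,h^{(N-1)})$ is invertible for all but
finitely many $z$. If $(e_1,\dots,e_N)$ is the last row of its inverse,
then
\begin{equation}\label{e:explicit}
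f=[\bar e_1:\dots:\bar e_{n+1}].
\end{equation}

\begin{example}
We give a Willmore sphere of positive energy which is not Frenet. Let
$v_1,v_2,v_3$ be the standard basis of $\hat H=\H^3$, and put
\[
h=(1+jz^3,\,z,\,z^2),\qquad H=v_1\H\oplus(v_2+v_3j)\H .
\]
Then $Z=\H\oplus\C\oplus\C$ and $C=v_1\H$, and (W3) holds. In the
coordinates $(x_0+jx_3,x_1,x_2)$ on $Z$, the space $P_3$ is the kernel of
$z^3x_0-3z^2x_1+3zx_2-x_3$. It never contains $C$, which is (W1). For
$z\ne0,\infty$ the annihilator of $P_2$ is spanned by
\[
(1,\ jz^2-2z^{-1},\ z^{-2}-2jz).
\]
At $0$ and $\infty$ the space $P_2\oplus P_2j$ is spanned by $v_1,v_2$
and by $v_1,v_3$ respectively. So (W2) holds. We obtain a Willmore
sphere in $S^4$ with $W=12\pi$. Up to quaternionic conjugation it is the
minimal surface
\[
y=2(\bar z-z^{-1})+j(z^2+\bar z^{-2}),
\]
which doubly covers a minimal M\"obius strip, compare \cite{oliveira}.

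Suppose that this curve were Frenet, with $S^f$ as in Example
\ref{ex:frenet}. For $\psi\in H$ the function $u=(S-S^f)\psi$ would
satisfy $eu=0$ and $e\,du=0$. So the section $u(0)\in\hat H$ would
vanish to order at least two at $0$. The sections $v_1,v_2,v_3$ have
orders $2,1,0$ there, hence $u(0)\in C$. This gives $S_0H\subset H$, in
contradiction to $H+S_0H=\hat H$.
\end{example}

\begin{theorem}\label{t:spheres}
Formula \eqref{e:explicit} gives a bijection between the isomorphism
classes of Weierstrass data $(\hat H,H,h)$ on $S^2$ and the projective
classes of full Willmore spheres in $\HP^n$. In particular, every
Willmore sphere is rational in $z$ and $\bar z$.

Every type $(N,c)$ allowed by \eqref{e:type} occurs. The energy is zero
if $c=0$. If $c\ge1$, the energies of the spheres of type $(N,c)$ are
exactly the numbers $4\pi m$ with integer $m\ge Nc$. Consequently the
set of energies of full Willmore spheres in $\HP^n$ is
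\[
\{0\}\cup\{4\pi m\mid m\in\N,\ m\ge n+1\}.
\]
\end{theorem}

\begin{proof}
The bijection follows from Theorems \ref{t:weierstrass} and
\ref{t:main}.

Put $r=N+c$ and $d_k=-\deg P_k$, so that $d_0=d_r=0$ and
$W(f)=4\pi d_N$. The classical Pl\"ucker formulas \cite[Ch.~2.4]{GH}
give $d_{k-1}-2d_k+d_{k+1}\le-2$ for $0<k<r$. The sequence $d_k-k(r-k)$
is thus concave and vanishes at both ends. Hence $d_N\ge Nc$.

For existence, fix $(N,c)$ as in \eqref{e:type} and put $a=N-n-1$, so
that $0\le2a\le N-c$. Let $v_1,\dots,v_N$ be the standard basis of
$\hat H=\H^N$. Let $C$ be spanned by the last $c$ of these vectors, and
put $Z=\C^N+C$. Let $H$ be spanned by
\[
v_1+v_2j,\ \dots,\ v_{2a-1}+v_{2a}j,\quad v_{2a+1},\ \dots,\ v_N .
\]
Then $\dim H=n+1$, $\dim_\C Z=r$, $Z\cap Zj=C$, and (W3) holds. In a
complex basis of $Z$ consider the curve
\[
h=(1,z,\dots,z^{r-2},z^{r-1+t}),\qquad t\in\N .
\]
The Pl\"ucker coordinates of $P_N$ are monomials with non--zero
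Vandermonde coefficients. So $d_N$ is the sum of the $N$ largest
exponents minus the sum of the $N$ smallest. For $c\ge1$ this is $Nc+t$.
It remains to arrange (W1) and (W2) by moving $h$ with an element of
$\GL(Z)$.

Condition (W1) fails at a point only if $P_N$ contains a quaternionic
line, and such a line lies in $C$. This is impossible for $c=0$. For
$c\ge1$, the pairs consisting of such a line and an $N$--plane in $Z$
containing it form a manifold of real dimension
\[
4(c-1)+2(N-2)c=2Nc-4 .
\]
The Grassmannian of $N$--planes in $Z$ has real dimension $2Nc$.

Condition (W2) fails at a point only if $P_{N-1}$ lies in a quaternionic
hyperplane $Y\supset H$. Since $H+Z=\hat H$, we have
$\dim_\C(Y\cap Z)=N+c-2$. Failure is therefore impossible if $c=0$ or
$N=n+1$. Otherwise the pairs consisting of such a hyperplane $Y$ and an
$(N-1)$--plane in $Y\cap Z$ form a manifold of real dimension
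\[
4(N-n-2)+2(N-1)(c-1)=2(N-1)(c+1)-4(n+1).
\]
The Grassmannian of $(N-1)$--planes in $Z$ has real dimension
$2(N-1)(c+1)$.

In both cases the codimension exceeds $\dim S^2=2$, and $\GL(Z)$ acts
transitively on the Grassmannian. By parametric transversality, almost
every translate of $h$ satisfies (W1) and (W2). This realizes all the
stated types and energies. The last assertion follows because
$Nc\ge n+1$ for $c\ge1$, with equality for the type $(n+1,1)$.
\end{proof}

\end{document}
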